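\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{times}
\usepackage[hidelinks]{hyperref}

\newcommand{\EX}{\mathbb{E}}
\newcommand{\Dist}{\mathrm{Distortion}}
\newcommand{\own}{\mathrm{own}}
\newcommand{\JS}{\mathrm{JS}}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Distortion in One Shot: \\ The Exact Price of Short Ballots in Metric Social Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine how well a single round of limited communication can approximate the optimal social cost in metric social choice, when the guarantee must hold with high probability. Suppose there are $m$ alternatives and the voters send $m^c$ bits in total, where $\frac1{r+1}<c<\frac1r$ for an integer $r\ge1$. As $m\to\infty$, the best approximation factor achievable with arbitrarily small failure probability is exactly
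$$D_r=r+1+\sqrt{r^2+4r}.$$
The upper bound comes from a mechanism whose outcome is \emph{always} within a factor $D_r$ of optimal, and in which each voter lists at most $(r+1)m^{1/(r+1)}$ alternatives in expectation. Thus $2\sqrt m$ names give Distortion $2+\sqrt5$, and $O(\log m)$ names give Distortion $O(\log m)$, whereas deterministic $b$-bit ballots suffer Distortion $\Omega(m/b)$. The lower bound holds for arbitrary randomized ballots. We also show that if $n\ge\log^{10}m$ voters send $b\ge\lceil\log(m+1)\rceil$ bits each, then for every fixed $k\ge2$ the optimal normalized $k^{th}$ moment of Distortion is $\Theta(1+\log m/\log(nb))$. This answers the question of Fain, Fan and Munagala on one-shot mechanisms.
\end{abstract}

\section{Introduction}
\label{sec:intro}
A city choosing a budget faces far more alternatives than any resident can rank. It would like to print a short ballot, collect it once, and be confident that the winner is good. This paper asks how short that ballot can be.

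We work in the metric model~\cite{ABEPS18}. A set $N$ of $n$ voters and a set $M$ of $m$ alternatives lie in an unknown metric space, and each voter knows only her ranking of the alternatives by distance. A mechanism is judged by its \emph{Distortion}, the worst case ratio between the social cost of its outcome and the optimal social cost.

Any two of the city's three wishes can be granted. With complete rankings, one round gives a ratio of $3$ with certainty~\cite{GHS20,KK22}. With one name from one voter, Random Dictatorship gives a ratio of $3$ in expectation~\cite{AP17}, but its second moment is unbounded~\cite{FGMP19}. Finally, Fain, Fan and Munagala~\cite{FFM20} bound the $k^{th}$ moment by a constant using ballots with $O(k)$ names. Their mechanisms are interactive, since some voters nominate alternatives and the nominees are then put to a vote. The first open question of their paper is whether a \emph{one-shot} mechanism can control higher moments with a constant amount of information from each voter. They expected a negative answer.

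The known impossibility results cover ballots that list a few top choices~\cite{FGMP19} and deterministic ballots~\cite{Kem20}. Both give lower bounds polynomial in $m$. A general one-shot mechanism can do much more. It can ask about random subsets of the alternatives, put different questions to different voters, or collect hashes of rankings to find voters who disagree with the rest. We show that random subsets improve the trade-off exponentially, and that asymptotically nothing improves it further.

\subsection{Summary of Results}
For an integer $r\ge1$, let $\gamma_r\in(0,\frac12)$ be the smaller root of $(1-\gamma)^2=r\gamma$, and put
\begin{equation}
\label{eq:D}
D_r\;=\;r+1+\sqrt{r^2+4r}\;=\;1+\frac{2r}{1-\gamma_r}\;=\;\frac2{\gamma_r}-1\;=\;2r+3-2\gamma_r .
\end{equation}
Our main result is that the optimal guarantee of one-shot mechanisms is a staircase with steps $D_1,D_2,\ldots$, shown in Table~\ref{table:main}.

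\begin{table}[htbp]
\centering
\begin{tabular}{||c|c|c||}
\hline
Bits per voter $m^c$ & Optimal ex-post Distortion & Optimal $k^{th}$ moment, $k\ge2$\\ \hline
$1/2<c<1$ & $2+\sqrt5\approx4.236$ & between $3$ and $D_1$\\ \hline
$1/3<c<1/2$ & $3+2\sqrt3\approx6.464$ & between $5$ and $D_2$\\ \hline
$1/4<c<1/3$ & $4+\sqrt{21}\approx8.583$ & between $7$ and $D_3$\\ \hline
$1/(r+1)<c<1/r$ & $D_r$ & between $2r+1$ and $D_r$\\ \hline
\end{tabular}
\caption{The best guarantees, as $m\to\infty$, of one-shot mechanisms that must work for every number of voters (Corollary~\ref{cor:stair}). Ballot length is measured in expectation.}
\label{table:main}
\end{table}

The upper bound (Theorem~\ref{thm:UB}) is the Nested Quota mechanism. It hands the same ballot to all voters, and each lists at most $(r+1)m^{1/(r+1)}$ alternatives in expectation. The ratio is at most $D_r$ for every outcome of the coins, which are needed only to keep the lists short.

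The lower bound (Theorem~\ref{thm:LB}) applies to every one-shot mechanism that uses $o(m^{1/r})$ bits in total. On some instance its ratio is at least $D_r-\varepsilon$ with constant probability, and its normalized second moment is at least $2r+1-\varepsilon$. Running Nested Quota on a sample of voters shows that $D_r$ is also the exact high probability threshold for \emph{total} communication $m^c$, however large the electorate is (Corollary~\ref{cor:total}).

We then turn to ballots with a hard length limit, down to a single name. Provided $n\ge\log^{10}m$, the optimal $k^{th}$ moment with $b$ bits per voter is $\Theta(1+\log m/\log(nb))$ for each fixed $k\ge2$ (Corollary~\ref{cor:short}). So the impossibility anticipated in~\cite{FFM20} is true: with a constant number of names per voter, the second moment is $\Omega(\log m/\log\log m)$ in the worst case. It also has a precise boundary. As soon as $n\ge m^{\Omega(1)}$, one name per voter bounds any fixed moment by a constant.

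\subsection{Related Work}
\subsubsection{Metric Distortion.} With complete rankings, the optimal deterministic Distortion is $3$~\cite{ABEPS18,GHS20}. It is attained by Plurality Veto~\cite{KK22}, which we use as a subroutine. The optimal expected Distortion is below $3$~\cite{CRWW24}, and is known to lie between $2.1126$~\cite{CR22} and $2.13713$~\cite{CFHRWY26}. Higher moments were studied in~\cite{FGMP19,FFM20}.

Our other subroutine is Bucklin's rule with a quota, also called fallback bargaining~\cite{BK01}. Frank and Peters~\cite{FP26} prove the bound $\max\{\frac{2-\gamma}{\gamma},\frac{3-\gamma}{1-\gamma}\}$ for a two-round approval protocol with parameter $\gamma$, and extend their analysis to fallback bargaining. They also show that the resulting constant $2+\sqrt5$ is optimal for their class of approval rules. Our Lemma~\ref{lem:quota} gives the same expression when $\ell=0$ and $g=h=\gamma$. What we add to it is that error accumulated at earlier levels can be charged jointly with the error of the final vote. The relation between voters used in both analyses is due to Munagala and Wang~\cite{MW19}.

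\subsubsection{Communication and Sample Complexity.} The closest work is that of Kempe~\cite{Kem20}. He shows that deterministic one-round mechanisms with a common $b$-bit ballot have Distortion at least $\frac{2m-4}b-1$, and that top-$t$ lists achieve $O(m/t)$. He also notes that random pairwise comparisons give Distortion close to $5$ when there are enough voters to estimate every pairwise margin. Fain et al.~\cite{FGMP19} show that top-$t$ lists, for constant $t$, have normalized second moment $\Omega(\sqrt m)$. Truncated rankings and sampled voters are studied in~\cite{AFP22}, and deterministic protocols with several rounds in~\cite{CCW26}. We know of no earlier one-round mechanism with constant ex-post Distortion and $o(m)$ bits per voter. Nor do we know of a superconstant lower bound on higher moments for general randomized ballots.

For normalized utilities without a metric, Mandal et al.~\cite{MPSW19,MSW20} show that Distortion $D$ costs $\tilde\Theta(m/D)$ bits per voter with deterministic elicitation and $\tilde\Theta(m/D^3)$ bits with randomized elicitation. In the metric model, $D$ instead appears in the exponent of $m$.

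Our ballots borrow the nested samples and ``bunches'' of Thorup and Zwick's distance oracles~\cite{TZ05}. Their query algorithm adds up stored distances, which are not available here. Our lower bound splits information across coordinates and applies a triangle inequality between message distributions, in the style of Bar-Yossef et al.~\cite{BJKS04}.

\section{Preliminaries}
\label{sec:prelim}
Each voter $v\in N$ has a strict ranking $\succ_v$ of $M$, where $m\ge2$. We write $x\succeq_v y$ if $x\succ_v y$ or $x=y$. The list of all rankings is the profile $\sigma$. The symbol $\log$ denotes the binary logarithm.

\subsection{Metric Implicit Utilitarian Model}
An \emph{instance} is a profile together with a pseudometric $d$ on $N\cup M$ such that $x\succ_v y$ implies $d(v,x)\le d(v,y)$. The social cost of $x$ is $SC(x)=\frac1n\sum_v d(v,x)$, and $a^*$ is an alternative of least social cost. The \emph{ratio} of an outcome $w$ is $SC(w)/SC(a^*)$, with $0/0=1$.

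\begin{definition}[\cite{FFM20}]
The \textbf{normalized $k^{th}$ moment of Distortion} of a mechanism $f$ with random outcome $w$ is
$$\Dist^k(f)=\sup_{\text{instances}}\Big(\EX\big[(SC(w)/SC(a^*))^k\big]\Big)^{1/k}.$$
\end{definition}

The \textbf{ex-post Distortion} $\Dist^\infty(f)$ is the least $D$ such that the ratio is at most $D$ with probability one on every instance. These quantities are nondecreasing in $k\in[1,\infty]$.

We build instances with the following observation.

\begin{lemma}
\label{lem:metric}
Suppose the numbers $d(v,x)$, $z_x$ and $\beta_v$, for $v\in N$ and $x\in M$, satisfy $|d(v,x)-z_x|\le\beta_v\le d(v,x)$. Then $d$ extends to a pseudometric on $N\cup M$.
\end{lemma}
\begin{proof}
For voters $u,v$ and alternatives $x,y$ we have $d(v,x)-d(u,x)\le\beta_v+\beta_u\le d(v,y)+d(u,y)$. So in the complete bipartite graph with edge lengths $d$, no path of three edges is shorter than the edge joining its ends. By induction every edge is a shortest path, and shortest path distance is the required extension.
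\end{proof}

Ties and zero distances are only a convenience. Add $\eta(1+j/m)$ to $d(v,x)$, where $j$ is the place of $x$ in the ranking of $v$. This preserves the three-edge inequality and gives a true metric with strict preferences. Social costs change by at most $2\eta$.

\subsection{One-Shot Mechanisms}
\begin{definition}
A \textbf{one-shot mechanism} draws a public random string $\omega$. Each voter $v$ sends a binary message that depends only on $v$, $\omega$ and $\succ_v$. For fixed $v$ and $\omega$, the possible messages form a prefix-free set. The outcome is a function of $\omega$ and the messages. The mechanism has \textbf{total communication} $C$ if, on every profile, the expected total length of the messages is at most $C$.
\end{definition}

Private coins can be included in $\omega$, and a voter who is not consulted sends the empty message. The mechanism may depend on $n$ and $m$ and need not be anonymous. Naming one alternative takes $O(\log m)$ bits. For a random profile independent of $\omega$, the source coding theorem shows that the entropies of the messages, conditioned on $\omega$, sum to at most $C$. This is the only limitation that our lower bounds use.

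\section{Bounded Communication Model}
\label{sec:total}
This section establishes the staircase. We give the lower bound first and then the mechanism that meets it.

\begin{theorem}
\label{thm:LB}
Let $r\ge1$ be an integer, $0<\varepsilon\le1$ and $s=\lceil130r^3/\varepsilon\rceil$. Suppose $n\ge2s$, $C\ge1$ and $m\ge(s^9C)^r$. Every one-shot mechanism $f$ with total communication $C$ satisfies the following.
\begin{enumerate}
\item[(a)] On some instance, its ratio is at least $D_r-\varepsilon$ with probability at least $\frac1{3s}$.
\item[(b)] $\Dist^2(f)\ge2r+1-\varepsilon$.
\end{enumerate}
\end{theorem}

We arrange the alternatives in levels around the optimum, with sizes growing geometrically up to level $r$. The mechanism can hear about a good alternative, one of level less than $r$, from the voters who like it most. However, it cannot learn whether the remaining voters find that alternative nearly as good or very bad. It must either trust a minority or settle for level $r$.

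\subsection{The Hard Instances}
Let $K=1+2s^6C$. Independently, each alternative $x$ receives a \emph{level} $\lambda(x)\in\{0,\ldots,s\}$ and an independent uniform \emph{owner} $\own(x)\in\{1,\ldots,s+2\}$. Level $\ell$ has probability
$$p_\ell=pK^{\ell-r}\quad(\ell<r),\qquad p_\ell=p\quad(r\le\ell\le s),$$
where $p\ge\frac1{s+1}$ is the normalizing constant. For every $j\in\{1,\ldots,s\}$,
\begin{equation}
\label{eq:geom}
\sum_{\ell<\min(j,r)}p_\ell\le\frac{p_j}{K-1}.
\end{equation}
Since $K\le3s^6C$, we have $mp_0\ge\frac{s^3}{3(s+1)}$. Hence level $0$ is empty with probability at most $e^{-mp_0}\le s^{-2}$.

Fix $\phi\in[0,\frac12]$ such that $\phi n$ is an integer. Split the voters into a \emph{center} $N_0$ of size $\phi n$ and \emph{blocs} $N_1,\ldots,N_s$ whose sizes differ by at most one. Each bloc holds at most a $2(1-\phi)/s$ fraction of the voters. The owners $s+1$ and $s+2$ have no voters, and we put $N_{s+1}=N_{s+2}=\emptyset$.

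\paragraph{The profile $\sigma$.} Voters in the center give $x$ the \emph{label} $\lambda(x)$. Voters in bloc $i$ give it the label $\lambda(x)$ if $\own(x)=i$, and $\lambda(x)+1$ otherwise. Everyone ranks by increasing label and breaks ties by a fixed order on $M$.

\paragraph{The profiles $\sigma^o$.} Fix an owner $o$. Each alternative of level $s$ with owner $o$ independently receives at most one \emph{mark}, equal to $\ell\in\{0,\ldots,r-1\}$ with probability $p_\ell/p$. This is possible by~\eqref{eq:geom}. For $\ell<r$, call $x$ \emph{secret of type $\ell$} if $\own(x)=o$ and one of the following holds:
\begin{itemize}
\item $x$ has level $\ell$, in which case we set $\xi(x)=0$;
\item $x$ has level $s$ and mark $\ell$, in which case we set $\xi(x)=1$.
\end{itemize}
Each case has probability $p_\ell/(s+2)$. Obtain $\lambda^o$ from $\lambda$ by exchanging the levels $\ell$ and $s$ on all secret alternatives of type $\ell$, for every $\ell<r$. This amounts to complementing all the bits $\xi$, so $\lambda^o$ has the same distribution as $\lambda$. In the profile $\sigma^o$, the voters of $N_0\cup N_o$ rank as in $\sigma$. All other blocs compute their labels from $\lambda^o$ in place of $\lambda$.

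\begin{lemma}
\label{lem:hide}
Let $\mathcal E_o$ be the event that the outcome $w$ has $\own(w)=o$ and $\lambda(w)<r$. The probabilities of $\mathcal E_o$ when $f$ runs on $\sigma$ and when it runs on $\sigma^o$ differ by at most $s^{-2}$.
\end{lemma}
\begin{proof}
We measure information in nats. For distributions $P,Q$, the Jensen--Shannon divergence $\JS(P,Q)$ is the mutual information between a fair bit and a sample drawn from $P$ or $Q$ according to that bit. Its square root is a metric~\cite{ES03}.

Fix a bloc $i\ne o$ and an owner $o'\in\{s+1,s+2\}\setminus\{o\}$. Call $x$ \emph{noisy} if $\own(x)\in\{i,o'\}$. Bloc $i$ gives a noisy alternative the label $\lambda(x)+\zeta(x)$, where $\zeta(x)\in\{0,1\}$. Let $T(x)$ be the following partial description of $x$:
$$T(x)=\begin{cases}(\text{secret},\ell)&\text{if $x$ is secret of type $\ell$,}\\ (\text{noisy},\lambda(x))&\text{if $x$ is noisy,}\\ (\own(x),\lambda(x))&\text{otherwise.}\end{cases}$$
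Given $T$, the bits $\xi$ of the secret alternatives and the bits $\zeta$ of the noisy ones are independent and fair. We treat undefined bits as constants. The rankings of all voters outside bloc $i$, in both $\sigma$ and $\sigma^o$, are functions of $(T,\xi)$.

Let $Y$ be the tuple of messages of bloc $i$ on $\sigma$, and let $H_i=H(Y\mid\omega)$. We claim that
\begin{equation}
\label{eq:info}
I(Y;\xi\mid T,\omega)\le\frac{sH_i}{K-1}.
\end{equation}
Fix $\omega$. For an alternative $x$, let $U_x$ consist of $T(y)$ and $\xi(y)$ for all $y\ne x$. It is independent of the level, owner and mark of $x$. Let $P_{x,j}$ be the distribution of $Y$ given $U_x$ when bloc $i$'s label for $x$ is set to $j$. Put $\Delta_{x,j}=\EX[\JS(P_{x,j},P_{x,j+1})]$, where the expectation is over $U_x$.

The bits $\zeta$ are independent given $(T,\xi)$, and $x$ is noisy of level $j$ with probability $2p_j/(s+2)$. Therefore
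\begin{equation}
\label{eq:noise}
H(Y)\ge I(Y;\zeta\mid T,\xi)\ge\sum_xI(Y;\zeta(x)\mid T,\xi)=\sum_x\sum_{j=0}^s\frac{2p_j}{s+2}\,\Delta_{x,j}.
\end{equation}
The bits $\xi$ are independent given $T$. So in the chain rule for $I(Y;\xi\mid T)$, conditioning each term on all the other bits can only increase it. Bloc $i$ gives a secret alternative of type $\ell$ the label $\ell+1$ or $s+1$, according to its bit. Hence
\begin{align*}
I(Y;\xi\mid T)&\le\sum_xI(Y;\xi(x)\mid T(x),U_x)=\sum_x\sum_{\ell<r}\frac{2p_\ell}{s+2}\,\EX[\JS(P_{x,\ell+1},P_{x,s+1})]\\
&\le s\sum_x\sum_{\ell<r}\frac{2p_\ell}{s+2}\sum_{j=\ell+1}^s\Delta_{x,j}
\;\le\;\frac s{K-1}\sum_x\sum_{j=1}^s\frac{2p_j}{s+2}\,\Delta_{x,j}.
\end{align*}
The second line uses the triangle inequality for $\sqrt{\JS}$ with Cauchy--Schwarz, and then~\eqref{eq:geom}. Comparing with~\eqref{eq:noise} and averaging over $\omega$ proves~\eqref{eq:info}.

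Let $\tilde\xi$ be fresh fair bits on the secret alternatives. By Pinsker's inequality and~\eqref{eq:info}, the total variation distance between $(\omega,T,\xi,Y)$ and $(\omega,T,\tilde\xi,Y)$ is at most $\sqrt{sH_i/(2(K-1))}$. Let $Y^o$ be the messages of bloc $i$ on $\sigma^o$. Then $(\omega,T,\xi,Y^o)$ is distributed as $(\omega,T,1-\xi,Y)$, and complementing $\tilde\xi$ does not change the distribution of $(\omega,T,\tilde\xi,Y)$. So the distance between $(\omega,T,\xi,Y)$ and $(\omega,T,\xi,Y^o)$ is at most $\sqrt{2sH_i/(K-1)}$.

Now pass from $\sigma$ to $\sigma^o$ one bloc at a time. When bloc $i$ is switched, the messages of all other voters are functions of $(\omega,T,\xi)$. The event $\mathcal E_o$ says that $w$ is secret with $\xi(w)=0$, so it is determined by $(\omega,T,\xi)$ and the messages of bloc $i$. Since $\sum_iH_i\le C$, its probability changes in total by at most
$$\sum_{i=1}^s\sqrt{\frac{2sH_i}{K-1}}\le\sqrt{\frac{2s^2C}{K-1}}=s^{-2}.$$
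\end{proof}

\begin{lemma}
\label{lem:two}
Let $\pi$ be the probability that $\lambda(w)<r$ when $f$ runs on $\sigma$.
\begin{enumerate}
\item[(i)] On some instance, the ratio is at least $1+\frac{2r}{1-\phi}-\frac4s$ with probability at least $1-\pi-s^{-2}$.
\item[(ii)] On some instance, the ratio is at least $\frac2{\phi+3/s}-1$ with probability at least $\frac\pi{s+2}-2s^{-2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By averaging, it suffices to give a random instance for each part.

(i) Use the profile $\sigma$. A voter in the center is at distance $2\lambda(x)$ from $x$. A voter in a bloc is at distance $|2j-1|$ from the alternatives she labels $j$. These distances are nondecreasing in the labels. Lemma~\ref{lem:metric} applies with $z_x=2\lambda(x)$, with $\beta_v=0$ in the center and $\beta_v=1$ in the blocs. An alternative of level $0$ has social cost $1-\phi$. An alternative is owned by at most one bloc, so $\lambda(w)\ge r$ implies $SC(w)\ge2r+(1-\phi)-4(1-\phi)/s$. With probability at least $1-\pi-s^{-2}$, level $0$ is nonempty and $\lambda(w)\ge r$.

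(ii) Choose $o$ such that $\mathcal E_o$ has probability at least $\pi/(s+2)$ on $\sigma$, and use the profile $\sigma^o$. Put the voters of $N_0\cup N_o$ at distance $s$ from every alternative, which is consistent with any ranking. They form a fraction $\phi'\le\phi+2/s$ of the voters. Every other voter is at distance $|2j-1|$ from the alternatives she labels $j$ in $\sigma^o$. Lemma~\ref{lem:metric} applies with $z_x=2\lambda^o(x)\in[0,2s]$, with $\beta_v=s$ on $N_0\cup N_o$ and $\beta_v=1$ elsewhere.

An alternative with $\lambda^o(x)=0$ has social cost at most $\phi's+1\le\phi s+3$. On the event $\mathcal E_o$ we have $\lambda^o(w)=s$ and $\own(w)=o$, so
$$SC(w)=\phi's+(1-\phi')(2s+1)\ge2s-(\phi s+3).$$
By Lemma~\ref{lem:hide}, with probability at least $\frac\pi{s+2}-2s^{-2}$ the event $\mathcal E_o$ occurs and some $x$ has $\lambda^o(x)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LB}]
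(a) Take $\phi=\lfloor\gamma_rn\rfloor/n$, so that $\gamma_r-\frac1{2s}\le\phi\le\gamma_r<\frac12$. By~\eqref{eq:D}, the ratio in Lemma~\ref{lem:two}(i) is at least $D_r-(4r+4)/s$. Since $1/\gamma_r=r+2-\gamma_r\le3r$, the ratio in (ii) is at least $D_r-6/(s\gamma_r^2)\ge D_r-54r^2/s$. Both exceed $D_r-\varepsilon$. Use (i) if $\pi\le\frac12$ and (ii) otherwise. As $s\ge130$, the probability is at least $\frac1{3s}$ in both cases.

(b) Take $\phi=0$. We may assume that $\Dist^2(f)\le2r+1\le3r$. The ratio in (ii) is at least $s/2$, so
$$\frac{s^2}4\Big(\frac\pi{s+2}-\frac2{s^2}\Big)\le9r^2 .$$
This gives $\pi\le38r^2(s+2)/s^2\le39r^2/s$. On the instance from (i), the expected ratio is then at least
$$\Big(2r+1-\frac4s\Big)\Big(1-\frac{40r^2}s\Big)\ge2r+1-\frac{124r^3}s\ge2r+1-\varepsilon,$$
and $\Dist^2(f)\ge\Dist^1(f)$.
\end{proof}

\subsection{The $\mathbf{NQ_r}$ Mechanism}
The lower bound suggests trusting a minority exactly when it holds at least a $\gamma_r$ fraction of the voters. Our mechanism looks for such a minority in sparser and sparser samples of the alternatives. If it finds none, it runs Plurality Veto on the sparsest sample.

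We need one property of Plurality Veto~\cite{KK22}. Given complete rankings of a nonempty set $S$, let $t_u$ be the favorite of voter $u$ in $S$. The rule returns $w\in S$ for which there is a bijection $\kappa:N\to N$ with $w\succeq_v t_{\kappa(v)}$ for all $v$.

\begin{definition}
\label{def:NQ}
The \textbf{Nested Quota} mechanism $\mathbf{NQ_r}$, for an integer $r\ge1$, works as follows.
\begin{enumerate}
\item Let $\theta=m^{-1/(r+1)}$ and $S_0=M$. For $\ell=1,\ldots,r$, form $S_\ell$ by keeping each member of $S_{\ell-1}$ independently with probability $\theta$. Let $S_{r+1}=\emptyset$. These sets are printed on the ballot.
\item For each $\ell=0,\ldots,r$, every voter submits her \emph{$\ell$-list}. It contains, in her order of preference, the members of $S_\ell$ that she strictly prefers to every member of $S_{\ell+1}$.
\item Find the smallest $\ell<r$ such that some alternative is on at least $\gamma_rn$ of the $\ell$-lists. Then find the smallest $j$ such that some alternative is within the first $j$ places of at least $\gamma_rn$ of the $\ell$-lists, and return such an alternative.
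\item If there is no such $\ell$, run Plurality Veto on the $r$-lists, which are complete rankings of $S_r$.
\end{enumerate}
\end{definition}

\begin{theorem}
\label{thm:UB}
For all $n$, $m$ and $r$, $\Dist^\infty(NQ_r)\le D_r$. Each voter lists at most $(r+1)m^{1/(r+1)}$ alternatives in expectation.
\end{theorem}

Together with Theorem~\ref{thm:LB}, this determines the trade-off, whether communication is counted per voter or in total.

\begin{corollary}
\label{cor:stair}
Fix $r\ge1$ and $\frac1{r+1}<c<\frac1r$. Consider one-shot mechanisms that use at most $m^c$ expected bits per voter, and take the worst case over $n$. As $m\to\infty$, the least achievable $\Dist^\infty$ tends to $D_r$. For every $k\ge2$, the least achievable $\Dist^k$ lies between $2r+1-o(1)$ and $D_r$.
\end{corollary}

\begin{corollary}
\label{cor:total}
Fix $r\ge1$, $\frac1{r+1}<c<\frac1r$ and $0<\varepsilon\le1$, and let $s$ be as in Theorem~\ref{thm:LB}. Fix $0<\delta<\frac1{3s}$. For all large $m$ and every $n\ge2s$, some one-shot mechanism with total communication $m^c$ has ratio at most $D_r+\varepsilon$ with probability at least $1-\delta$ on every instance. No such mechanism achieves this with $D_r-2\varepsilon$ in place of $D_r+\varepsilon$.
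\end{corollary}

For the proofs, fix an instance and write $\mu=SC(a^*)$ and $\beta_v=d(v,a^*)$. The triangle inequality gives
\begin{equation}
\label{eq:step}
x\succeq_u y\quad\Longrightarrow\quad d(x,a^*)\le d(y,a^*)+2\beta_u.
\end{equation}
For $0<h<1$, let $\rho_h$ be the $\lceil hn\rceil^{th}$ smallest of the numbers $\beta_v$. Fewer than $hn$ voters have $\beta_v<\rho_h$, so $\rho_h\le\mu/(1-h)$. At least $hn$ voters have $\beta_v\le\rho_h$, so any set of fewer than $hn$ voters misses one of them.

The next lemma analyzes a vote with a quota. Its error has two sources: the voters nearest to $a^*$ may not be very near, and the winner's supporters may be far away. The lemma charges both to the same budget $\mu$, so that we pay their maximum and not their sum.

\begin{lemma}
\label{lem:quota}
Let $0<g,h<1$ and $\ell\ge0$. Let $w,c\in M$ with $d(c,a^*)\le2\ell\rho_h$, and let $A,B\subseteq N$ with $|A|\ge gn$ and $|B|<hn$. Suppose that for every $v\in A$ and $u\notin B$ there is an alternative $x$ with $w\succeq_vx$ and $x\succeq_uc$. Then
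$$SC(w)\le\Big(1+2\max\Big\{\frac{\ell+1}{1-h},\frac{1-g}g\Big\}\Big)\mu.$$
\end{lemma}
\begin{proof}
Write $\rho=\rho_h$, $R=2\ell\rho$ and $Z=\{v:\beta_v<\rho\}$. Let $\rho'=\min_{u\notin B}\beta_u$, so $\rho'\le\rho$. Apply the hypothesis to a voter $u$ attaining this minimum. By~\eqref{eq:step},
\begin{equation}
\label{eq:A}
d(v,w)\le\beta_v+R+2\rho'\qquad\text{for all }v\in A.
\end{equation}
Let $E=\max\{0,\frac12(d(w,a^*)-R)-\rho\}$. We claim that every voter satisfies
\begin{equation}
\label{eq:charge}
\beta_v\ge\rho'\,\ind[v\notin B]+(\rho-\rho')\,\ind[v\notin Z]+E\,\ind[v\in A].
\end{equation}
Suppose first that the last term is zero. If $v\notin Z$ then $\beta_v\ge\rho$, and if $v\in Z$ the claim is the definition of $\rho'$. Otherwise $v\in A$ and $d(w,a^*)=R+2\rho+2E$, and there are two cases.
\begin{itemize}
\item If $v\notin B$, the hypothesis with $u=v$ gives $w\succeq_vc$. Then $d(w,a^*)\le R+2\beta_v$ by~\eqref{eq:step}, so $\beta_v\ge\rho+E$.
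\item If $v\in B$, then $d(w,a^*)\le2\beta_v+R+2\rho'$ by~\eqref{eq:A}, so $\beta_v\ge\rho-\rho'+E$.
\end{itemize}
This proves~\eqref{eq:charge}. Averaging it over the voters gives $\mu\ge(1-h)\rho+gE$.

By~\eqref{eq:A}, each $v\in A$ has $d(v,w)\le\beta_v+R+2\rho$. Every other voter has $d(v,w)\le\beta_v+d(w,a^*)\le\beta_v+R+2\rho+2E$. Therefore
$$SC(w)\le\mu+2(\ell+1)\rho+2(1-g)E\le\mu+2\max\Big\{\frac{\ell+1}{1-h},\frac{1-g}g\Big\}\big((1-h)\rho+gE\big),$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:UB}]
For $\ell<r$, an $\ell$-list follows the voter's ranking of $S_\ell$ and ends just before the first alternative kept in $S_{\ell+1}$. Its expected length is at most $1/\theta$. The $r$-list has expected length $m\theta^r=1/\theta$. This proves the second claim.

For the first claim, fix any outcome of the sets. Write $\gamma=\gamma_r$ and $\rho=\rho_\gamma$. When $S_\ell$ is nonempty, let $c_\ell$ be a member nearest to $a^*$, with $c_0=a^*$. Say that level $\ell<r$ \emph{fails} if no alternative is on $\gamma n$ or more of the $\ell$-lists.

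Suppose $S_\ell\neq\emptyset$ and level $\ell$ fails. Fewer than $\gamma n$ voters list $c_\ell$, and every other voter $u$ has some $x\in S_{\ell+1}$ with $x\succeq_uc_\ell$. One of these voters has $\beta_u\le\rho$. So $S_{\ell+1}\ne\emptyset$, and $d(c_{\ell+1},a^*)\le d(c_\ell,a^*)+2\rho$ by~\eqref{eq:step}. By induction, if all levels before $\ell$ fail, then $S_\ell\ne\emptyset$ and
\begin{equation}
\label{eq:drift}
d(c_\ell,a^*)\le2\ell\rho.
\end{equation}

\emph{Case 1: Step 3 returns $w$ at level $\ell\le r-1$ and place $j$.} Let $A$ be the set of voters with $w$ in the first $j$ places of their $\ell$-list. Let $B$ be the set of voters with $c_\ell$ in the first $j-1$ places. Then $|A|\ge\gamma n$, and $|B|<\gamma n$ by the choice of $j$. Take $v\in A$ and $u\notin B$.
\begin{itemize}
\item If $c_\ell$ is not on the $\ell$-list of $u$, then $x\succeq_uc_\ell$ for some $x\in S_{\ell+1}$. Since $v$ lists $w$, we have $w\succ_vx$.
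\item Otherwise $c_\ell$ is in place $j$ or later on that list, so at least $j$ alternatives $x\in S_\ell$ satisfy $x\succeq_uc_\ell$. Voter $v$ strictly prefers at most $j-1$ members of $S_\ell$ to $w$, so $w\succeq_vx$ for one of them.
\end{itemize}
Thus Lemma~\ref{lem:quota} applies with $g=h=\gamma$. Since $\ell+1\le r$, it gives $SC(w)\le D_r\mu$ by~\eqref{eq:D}.

\emph{Case 2: Step 4 returns $w$.} Let $t_u$ be the favorite of $u$ in $S_r$. Every voter has $t_u\succeq_uc_r$, so $d(t_u,a^*)\le2\beta_u+2r\rho$ by~\eqref{eq:step} and~\eqref{eq:drift}. Since level $r-1$ failed, more than $(1-\gamma)n$ voters also have $t_u\succeq_uc_{r-1}$, and for them $d(t_u,a^*)\le2\beta_u+2(r-1)\rho$. Plurality Veto guarantees $d(v,w)\le\beta_v+d(t_{\kappa(v)},a^*)$. Averaging over $v$,
$$SC(w)\le3\mu+2(r-1+\gamma)\rho\le\Big(3+\frac{2(r-1+\gamma)}{1-\gamma}\Big)\mu=\Big(1+\frac{2r}{1-\gamma}\Big)\mu=D_r\mu.$$
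\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stair}]
For large $m$, $NQ_r$ uses $O(rm^{1/(r+1)}\log m)\le m^c$ expected bits per voter. For the lower bounds, fix $\varepsilon$ and apply Theorem~\ref{thm:LB} with $n=2s$ and $C=2sm^c$. Its hypothesis holds for large $m$ because $cr<1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:total}]
The negative part is Theorem~\ref{thm:LB}(a). For the positive part, write $D=D_r$. Use the public coins to draw $t=\lceil5(D+2)^4\varepsilon^{-2}\ln(2m/\delta)\rceil$ voters independently and uniformly, and run $NQ_r$ on this sample. The total communication is $O(m^{1/(r+1)}\log^2m)\le m^c$. If $\mu=0$, Theorem~\ref{thm:UB} gives $d(w,a^*)=0$, so assume $\mu>0$.

The distances may have heavy tails, so we pass to a truncated version of the biased metrics of~\cite{CR22}. Let $W=(D+2)\mu$ and define
$$z_x=\min\{d(x,a^*),2W\},\qquad\beta'_v=\min\{\beta_v,W\},\qquad d'(v,x)=\beta'_v+\min_{y:\,x\succeq_vy}z_y .$$
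These distances are consistent with the rankings. By~\eqref{eq:step}, $x\succeq_vy$ implies $z_x-z_y\le2\beta'_v$. Hence $|d'(v,x)-z_x|\le\beta'_v\le d'(v,x)$, and $d'$ defines an instance by Lemma~\ref{lem:metric}. Let $SC'$ be its social cost. Note that $d'(v,a^*)=\beta'_v$, so $SC'(a^*)\le\mu$.

All values $d'(v,x)$ lie in $[0,3W]$. By Hoeffding's inequality and a union bound, with probability at least $1-\delta$ the sample average of $d'(\cdot,x)$ is within $\varepsilon\mu/(D+1)$ of $SC'(x)$ for every $x$. On this event, Theorem~\ref{thm:UB} applied to the sample with distances $d'$ gives
$$SC'(w)\le D\cdot SC'(a^*)+\varepsilon\mu.$$
It follows that $z_w\le SC'(w)+SC'(a^*)\le W$. So the alternative $y$ attaining the minimum in $d'(v,w)$ has $z_y\le W$, which means $z_y=d(y,a^*)$. Consequently
$$d(v,w)\le d(v,y)\le\beta_v+z_y=\beta_v+d'(v,w)-\beta'_v.$$
Averaging gives $SC(w)\le\mu+SC'(w)-SC'(a^*)\le(D+\varepsilon)\mu$.
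\end{proof}

\section{Short Ballot Model}
\label{sec:short}
We now impose a hard limit of $b$ bits on every ballot, which may be just enough for one name, and we keep track of the number of voters. This is the setting of the question in~\cite{FFM20}. The lower bound follows from Section~\ref{sec:total}.

\begin{theorem}
\label{thm:shortLB}
Let $s_0=130\lceil\log m\rceil^3$, $n\ge2s_0$ and $b\ge1$. Every one-shot mechanism $f$ with at most $b$ bits per voter has
$$\Dist^2(f)\ge2\Big\lfloor\frac{\log m}{\log(s_0^9\,nb)}\Big\rfloor.$$
In particular, if $n=2s_0$ and $b$ is polylogarithmic in $m$, then $\Dist^2(f)=\Omega(\log m/\log\log m)$.
\end{theorem}
\begin{proof}
Let $r$ be the value of the floor, and assume $r\ge1$. Since $r\le\log m$, we have $130r^3\le s_0$. Apply Theorem~\ref{thm:LB}(b) with $\varepsilon=1$ and $C=nb$.
\end{proof}

\subsection{The $\mathbf{SQ_r}$ Mechanism}
A vote with a quota needs only to know how often each alternative occupies each place. A large electorate can therefore share the work of one long ballot, with each voter reporting a few entries.

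\begin{definition}
The \textbf{Sampled Quota} mechanism $\mathbf{SQ_r}$ has integer parameters $r\ge0$ and $q\ge1$, and an error parameter $0<\delta<1$. Treat each voter as $q$ identical copies, and draw $S_0,\ldots,S_{r+1}$ as in Definition~\ref{def:NQ}. Let
$$\Lambda=\ln\frac{4nqm}\delta,\quad J=\Big\lceil\frac{6\Lambda}\theta\Big\rceil,\quad\tau=\frac{nq}{(r+1)J},\quad g=\frac1{r+3},\quad h=\frac1{r+2}.$$
\begin{enumerate}
\item Each copy is independently assigned a uniform question $(\ell,j)\in\{0,\ldots,r\}\times\{1,\ldots,J\}$. She names her $j^{th}$ favorite member of $S_\ell$, or leaves a blank if $j>|S_\ell|$. If some question is assigned to fewer than $\tau/2$ copies, which is known in advance, the mechanism instead asks one voter for her favorite alternative and returns it.
\item Say that $x$ \emph{passes} at $(\ell,j)$ if it is named at least $\tau(g+h)/2$ times in answer to the questions $(\ell,1),\ldots,(\ell,j)$. Start at level $\ell=0$.
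\item If some alternative passes at level $\ell$, return one that passes at $(\ell,j)$ with $j$ smallest. Otherwise, if some alternative named at level $\ell$ lies in $S_{\ell+1}$, repeat this step at level $\ell+1$. If neither holds, return any answer to question $(0,1)$.
\end{enumerate}
\end{definition}

\begin{theorem}
\label{thm:shortUB}
In $SQ_r$ each voter names at most $q$ alternatives. Suppose that
$$nq\ge84(r+3)^4\Lambda^2\,m^{1/(r+1)}.$$
Then the ratio is at most $2r+5$ with probability at least $1-\delta$. If moreover $\delta=(2mn)^{-k}$, then $\Dist^k(SQ_r)\le2r+6$.
\end{theorem}

\begin{corollary}
\label{cor:short}
Fix $k\ge2$ and let $m\to\infty$, with $n\ge\log^{10}m$ and $b\ge\lceil\log(m+1)\rceil$. Put $L=\log m/\log(nb)$. The least $\Dist^k$ of a one-shot mechanism with $n$ voters and at most $b$ bits per voter is $\Theta(1+L)$. If $L\to\infty$ and $nb$ grows faster than every power of $\log m$, it is $(2+o(1))L$.
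\end{corollary}

A high probability guarantee alone does not bound any moment, since the ratio could be arbitrarily large when it fails. The condition for moving to the next level in Step 3 prevents this.

\begin{lemma}
\label{lem:safe}
The outcome of $SQ_r$ always has $SC(w)\le2mn\mu$. Moreover, if Step 3 reaches level $\ell$ and no alternative passes there, then $|S_\ell|>J$.
\end{lemma}
\begin{proof}
Let $G$ be the set of alternatives $x$ that admit a chain $x=x_0\succeq_{v_1}x_1\succeq_{v_2}\cdots\succeq_{v_t}x_t=a^*$. Then $G$ is a nonempty initial segment of every voter's ranking, so it contains every voter's favorite. A shortest chain has at most $m-1$ steps, and $\beta_v\le n\mu$ for all $v$. By~\eqref{eq:step}, every $x\in G$ has $SC(x)\le\mu+2(m-1)n\mu\le2mn\mu$. It remains to show that the outcome lies in $G$.

We maintain the invariant that $t=|S_\ell\cap G|\ge1$ whenever level $\ell$ is reached. It holds at level $0$. For $j\le t$, every answer to $(\ell,j)$ lies in $S_\ell\cap G$.

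If $t\le J$, the questions $(\ell,1),\ldots,(\ell,t)$ produce at least $t\tau/2$ answers among $t$ alternatives. Since $g+h<1$, some alternative passes at $(\ell,t)$. The mechanism therefore stops at some $j\le t$ and returns a member of $G$.

If $t>J$, all answers at level $\ell$ lie in $G$. The mechanism either returns a member of $G$ or moves on with $S_{\ell+1}\cap G\ne\emptyset$. This is the only case in which no alternative passes, which also proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shortUB}]
Since $J\le7\Lambda/\theta$, the hypothesis gives $\tau\ge12(r+3)^3\Lambda$. Let $y(\ell,j,x)$ be the fraction of voters who have $x$ among their $j$ favorite members of $S_\ell$. Consider the following conditions on the sets, the assigned questions, and the answers those questions would receive.
\begin{enumerate}
\item[(E1)] Each question is assigned to at least $\tau/2$ copies.
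\item[(E2)] For each $(\ell,j,x)$: $x$ passes at $(\ell,j)$ if $y(\ell,j,x)\ge h$, and does not pass if $y(\ell,j,x)<g$.
\item[(E3)] $|S_r|\le J$.
\item[(E4)] For each $\ell<r$: if $|S_\ell|\ge J$, then $S_{\ell+1}$ contains one of the $J$ members of $S_\ell$ nearest to $a^*$ (ties broken by a fixed order).
\item[(E5)] For each $\ell<r$: if at least $J$ distinct alternatives are named at level $\ell$, then one of them is in $S_{\ell+1}$.
\end{enumerate}
Each individual requirement fails with probability at most $e^{-\Lambda}$. For (E1), the Chernoff bound gives $e^{-\tau/8}$. For (E2), given the sets, the count is a sum of independent indicators with mean $\tau y(\ell,j,x)$. The threshold is at distance $\tau gh/2$ from both $\tau g$ and $\tau h$, so the Chernoff bounds give $e^{-\tau g^2h/12}\le e^{-\Lambda}$. For (E3), $|S_r|$ is binomial with mean $1/\theta\le J/6$, so the probability is at most $2^{-J}$. For (E4) and (E5), the $J$ alternatives concerned are determined before $S_{\ell+1}$ is drawn, so the probability is at most $(1-\theta)^J$. Since $(r+1)J\le nq$, there are at most $4nqm$ requirements. With probability at least $1-\delta$ all of them hold, and we assume this from now on.

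Let $\rho=\rho_h$, and let $c_\ell$ be a member of $S_\ell$ nearest to $a^*$. Suppose level $\ell$ is reached and no alternative passes there. By Lemma~\ref{lem:safe}, $|S_\ell|>J$, so $\ell<r$ by (E3). There are at least $J\tau/2$ answers at this level, none is blank, and each alternative is named fewer than $\tau/2$ times. By (E5), the mechanism moves to level $\ell+1$.

By (E2) we also have $y(\ell,J,c_\ell)<h$. So some voter $u$ with $\beta_u\le\rho$ prefers $J$ members of $S_\ell$ to $c_\ell$. Then~\eqref{eq:step} and (E4) give $d(c_{\ell+1},a^*)\le d(c_\ell,a^*)+2\rho$.

Hence the mechanism returns an alternative $w$ that passes at some $(\ell,j)$, where $\ell\le r$, $j$ is smallest, and $d(c_\ell,a^*)\le2\ell\rho$. Let $A$ be the set of voters with $w$ among their $j$ favorites in $S_\ell$. Let $B$ be the set of voters with $c_\ell$ among their $j-1$ favorites in $S_\ell$. By (E2), $|A|\ge gn$ and $|B|<hn$. A voter $u\notin B$ has $x\succeq_uc_\ell$ for at least $j$ alternatives $x\in S_\ell$, and a voter $v\in A$ has $w\succeq_vx$ for at least one of these. Lemma~\ref{lem:quota} applies, and $\frac{r+1}{1-h}=\frac{1-g}g=r+2$. So $SC(w)\le(2r+5)\mu$.

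Finally, Lemma~\ref{lem:safe} and Minkowski's inequality give $\Dist^k(SQ_r)\le2r+5+2mn\,\delta^{1/k}$. This equals $2r+6$ for $\delta=(2mn)^{-k}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:short}]
For large $m$ we have $n\ge2s_0$ and $s_0^9\le(nb)^3$. So Theorem~\ref{thm:shortLB} gives the lower bound $\max\{1,2\lfloor L/4\rfloor\}$.

For the upper bound, take $q=\lfloor b/\lceil\log(m+1)\rceil\rfloor$ and $\delta=(2mn)^{-k}$. For $r\le\log m$, the hypothesis of Theorem~\ref{thm:shortUB} holds whenever $nb\ge F\,m^{1/(r+1)}$, where
$$F=O\big(\log^5m\cdot(\log m+\log(nb))^2\big)=O\big((nb)^{0.7}\big).$$
The choice $r=\lfloor4L\rfloor$ makes $m^{1/(r+1)}\le(nb)^{1/4}$, and it gives $\Dist^k\le8L+6$.

If $nb$ grows faster than every power of $\log m$, then $s_0^9$ and $F$ are both $(nb)^{o(1)}$. When also $L\to\infty$, both theorems apply with $r=(1+o(1))L$.
\end{proof}

\section{Future Directions}
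Several questions remain open. For a fixed moment $k\ge2$, Corollary~\ref{cor:stair} leaves an additive gap of less than $2$, and the exact value may depend on $k$. When a large electorate shares the communication evenly, Theorem~\ref{thm:shortUB} gives $2r+5$, and we do not know whether $D_r$ is achievable with one name per voter. We have not determined the behavior at the corners of the staircase, where communication is within a polylogarithmic factor of $m^{1/r}$. Finally, our hard instances use general metrics. In participatory budgeting the alternatives are sets of projects and distances reflect their overlap, and this structure may allow much shorter one-shot ballots.

\end{document}
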